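\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,geometry,hyperref}
\renewcommand{\theenumi}{(\alph{enumi})}
\renewcommand{\labelenumi}{\upshape\theenumi}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\pd}{\partial}
\newcommand{\bpd}{\bar\partial}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Non-elliptic M-C Elements]{Duality for Non-elliptic Maurer-Cartan Elements on Complex Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Sti\'enon and Xu proved that the Koszul-Brylinski homology of a compact extended Poisson manifold is finite dimensional and self-dual when the associated Lie algebroid is elliptic. We replace ellipticity by a necessary and sufficient condition: every closed current is homologous to a smooth form. We then give geometric criteria for this condition in all dimensions, which allow ellipticity to fail even on open sets; we determine exactly when it holds on a Riemann surface; and we show that neither finite dimensionality nor ellipticity outside a single point implies duality.
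\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Noncommutative deformations of a complex manifold $X$ are described semi-classically by Maurer-Cartan elements $H=\pi+\theta+\omega$, made of a bivector field, a Beltrami differential and a $(0,2)$-form. Chen-Sti\'enon-Xu~\cite{CSX} call them extended Poisson structures. They attach to $H$ a complex Lie algebroid $A^*_H$ and Koszul-Brylinski homology groups which, for $X$ compact of dimension $n$, carry the Evens-Lu-Weinstein pairing~\cite{ELW}
\begin{equation}\label{pairing}
\HH_k(X,H)\otimes\HH_{2n-k}(X,H)\to\CC .
\end{equation}
Let us say that \textbf{duality holds} for $(X,H)$ if these groups are finite dimensional and the pairing is non-degenerate for all $k$. The duality theorem of~\cite[\S4.2]{CSX} asserts that this is so when $A^*_H$ is elliptic. It rests on a theorem of Block~\cite{Block}, and it contains Serre duality and the holomorphic Poisson case treated by Sti\'enon~\cite{St}.

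To our knowledge, the hypothesis has not been weakened since. Later work on Koszul-Brylinski homology, such as~\cite{Meng}, concerns holomorphic Poisson structures, which are elliptic. The finiteness theory of Antweiler-Block~\cite{AB} assumes a parametrix gaining one derivative. Non-elliptic results are available for vector fields on surfaces~\cite{GW,Hounie,MZ}, and for certain foliations and involutive structures, often in particular degrees~\cite{Dam,Jahnke,ADLN}.

In this paper, we find the exact hypothesis: duality holds if and only if every closed current of the Koszul-Brylinski complex is homologous to a smooth form (Theorem~\ref{main}). In order to verify it, we introduce weakly elliptic Lie algebroids and extend Block's theorem to them, in all degrees and with arbitrary coefficients (Theorem~\ref{weak}). For instance, suppose that $\|\theta\|\le1$ for some Hermitian metric, with $\pi$ and $\omega$ unrestricted. Then ellipticity forbids nonzero tangent \emph{vectors} which are fixed by $\theta$ and orthogonal to the image of $\pi$. We show that it is enough to forbid \emph{complete curves} tangent to such vectors. Theorem~\ref{criteria} contains this criterion and two others.

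On a Riemann surface, weak ellipticity is necessary as well as sufficient, with the sole exception of Diophantine linear foliations of the torus. The exception disappears if duality is required with all coefficients (Theorem~\ref{curves}). We also disprove two natural stronger statements (Theorem~\ref{counter}). In every dimension, the homology can be finite dimensional with $\HH_{n-1}=0\neq\HH_{n+1}$. On $\PP^1\times\PP^1$, it can be infinite dimensional although ellipticity fails at one point only.

The analytic tools are classical. The functional analysis goes back to Serre~\cite{Serre} and L.~Schwartz. Lemma~\ref{scalar} is a global form of propagation of singularities with absorption (see~\cite{DH} and \cite[Appendix~E]{DZ}). Our real analytic criterion uses a theorem of Kashiwara~\cite{Ka,KS}. The one-dimensional classification is a close relative of Hounie's classification of globally hypoelliptic vector fields~\cite{Hounie}, and the vector field in our first counterexample belongs to a family whose solvability was studied by Bergamasco-Dattori da Silva~\cite{BD}.

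For $n\ge2$, our necessary and sufficient condition is analytic, and our geometric conditions are only sufficient. No condition on the local geometry can be both (Remark~\ref{nolocal}). It would be interesting to find one which combines the dynamics on the characteristic set with small divisor estimates.

\section{Preliminaries}

Throughout, $X$ is a compact connected complex manifold of dimension $n$, with almost complex structure $J$.

\subsection{Extended Poisson structures}

We recall the constructions of~\cite{CSX}. Let $A=T^{1,0}X\oplus(T^{0,1}X)^*$. An \textbf{extended Poisson structure} is a section $H=\pi+\theta+\omega$ of $\wedge^2A$ such that $\bpd H+\frac12[H,H]=0$. Its first two components induce bundle maps $\pi^\sharp:(T^{1,0}X)^*\to T^{1,0}X$ and $\theta^\flat:T^{0,1}X\to T^{1,0}X$. The Lie algebroid $A^*_H=T^{0,1}X\oplus(T^{1,0}X)^*$ has anchor
\[ a(v+\alpha)=v+\theta^\flat v+\pi^\sharp\alpha , \]
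and its cohomology is the Poisson cohomology $\HH^\bullet(X,H)$.

The \textbf{Koszul-Brylinski homology} $\HH_k(X,H)$ is the cohomology in degree $k$ of
\[ K^k=\bigoplus_{i-j=n-k}\Omega^{i,j}(X),\qquad D=\bpd+\pd\iota_H-\iota_H\pd . \]
Here $\iota_\pi$ is the contraction, $\iota_\omega=-\omega\wedge$, and $\iota_\theta$ is the derivation which kills functions and $(0,1)$-forms and sends a $(1,0)$-form $\alpha$ to $-\alpha\circ\theta^\flat$. The part $D_\theta=\bpd+\pd\iota_\theta-\iota_\theta\pd$ of $D$ is a derivation of bidegree $(0,1)$ which anticommutes with $\pd$. On functions, it is the differential along
\[ V=\{v+\theta^\flat v: v\in T^{0,1}X\}. \]

It is convenient to encode $\theta$ in the real endomorphism $\Theta$ of $TX$ defined by $(\Theta v)^{1,0}=\theta^\flat v^{0,1}$. Then
\begin{equation}\label{anchor}
2a(v^{0,1})=(1+\Theta)v+iJ(1-\Theta)v,\qquad v\in TX,
\end{equation}
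and $V\cap TX=\ker(1-\Theta)$.

\subsection{The Evens-Lu-Weinstein pairing}

Let $B$ be a complex Lie algebroid of rank $r$, with anchor $a$, over a compact oriented manifold $M$. Its \textbf{characteristic set} is
\[ \Sigma=\{\xi\in T^*M\setminus0:\ a^*\xi=0\}. \]
It is \textbf{elliptic} if $\re\circ\,a$ is surjective, that is, if $\Sigma$ is empty.

Let $E$ be a $B$-module of finite rank. Put $Q_B=\wedge^rB\otimes\wedge^{\mathrm{top}}T^*_\CC M$ and $E^\vee=E^*\otimes Q_B$. We write $C^k(E)$ and $C^k_{-\infty}(E)$ for the smooth and the distributional sections of $\wedge^kB^*\otimes E$, and $d$ for the differential. Integration identifies $C^k_{-\infty}(E)$ with the dual of $C^{r-k}(E^\vee)$, and the differentials are mutual transposes up to sign~\cite{ELW}. Hence there is a pairing
\[ \HH^k(B,E)\otimes\HH^{r-k}(B,E^\vee)\to\CC . \]
We say that duality holds for $(B,E)$ if, for all $k$, both spaces are finite dimensional and the pairing is non-degenerate.

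For $B=A^*_H$, the line bundle $\mathscr L=\wedge^n(T^{1,0}X)^*$ is a module with $\mathscr L^\vee\cong\mathscr L$, and a bundle isomorphism identifies $(C^\bullet(\mathscr L),d)$ with $(K^\bullet,D)$ \cite[\S4.1]{CSX}. This defines the pairing~\eqref{pairing}. Up to signs depending on the bidegrees, it is the integral of the wedge product.

\section{Duality for complex Lie algebroids}

\subsection{Regularization of cocycles}

Let $j_E:\HH^\bullet(B,E)\to\HH^\bullet_{-\infty}(B,E)$ be the map induced by the inclusion $C^\bullet(E)\subset C^\bullet_{-\infty}(E)$. We denote the $L^2$ Sobolev spaces by $W^s$ and their norms by $\|\cdot\|_s$.

\begin{thm}\label{iff}
Duality holds for $(B,E)$ if and only if $j_E$ and $j_{E^\vee}$ are surjective.
\end{thm}

\begin{proof}
If the differentials of a complex of Fr\'echet spaces have closed range, then the cohomology of the dual complex is the topological dual of its cohomology. The ranges are closed when the cohomology is finite dimensional~\cite{Serre}. So if $\HH^\bullet(B,E^\vee)$ is finite dimensional, then $j_E$ is the map $\HH^k(B,E)\to\HH^{r-k}(B,E^\vee)^*$ given by the pairing. By symmetry, it only remains to prove that $\HH^\bullet(B,E^\vee)$ is finite dimensional when $j_E$ is surjective.

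Fix $k$ and $s$. Let $R=dC^{k-1}_{-\infty}(E)$, and let $Z_s$ be the Hilbert space of $k$-cocycles in $W^s$. For $t\in\mathbb N$, let $N_t$ be the space of $(k-1)$-cochains $w\in W^{-t}$ with $dw\in W^s$, with the graph norm. Since $j_E$ is surjective, $Z_s$ is the union of the ranges of the bounded maps
\[ Z_{s+1}\oplus N_t\to Z_s,\qquad (v,w)\mapsto v+dw . \]
By Baire's theorem and the open mapping theorem, one of them is onto. The inclusion $Z_{s+1}\to Z_s$ is compact, and a compact perturbation of a surjection has closed range of finite codimension. Thus $dN_t$, and therefore $R\cap W^s$, is closed and of finite codimension in $Z_s$. As every class is represented in $Z_s$, the space $\HH^k_{-\infty}(B,E)$ is finite dimensional.

The polar of a neighbourhood of $0$ in $C^{r-k}(E^\vee)$ is bounded and weakly closed in some $W^s$. Its intersection with $R$ is then weakly compact in $W^s$, hence weak$^*$ closed. By the Krein-\v Smulian theorem, $R$ is weak$^*$ closed. By the closed range theorem, the differentials of $C^\bullet(E^\vee)$ have closed range (see~\cite[Chapter~IV]{Schaefer} for both). So $\HH^{r-k}(B,E^\vee)$ is a Fr\'echet space whose dual $\HH^k_{-\infty}(B,E)$ is finite dimensional.
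\end{proof}

\subsection{Weakly elliptic Lie algebroids}

\begin{defn}
A \textbf{dissipative multiplier} for $B$ is a smooth map $b:T^*M\setminus0\to B$ over $M$, positively homogeneous of degree $0$, such that the function
\[ p(\xi)=\langle\xi,a(b(\xi))\rangle \]
satisfies $\im p\ge0$. We call $B$ \textbf{weakly elliptic} if it has a dissipative multiplier for which no orbit of the Hamiltonian flow of $\re p$ is contained in $\Sigma$.
\end{defn}

This flow commutes with dilations and descends to the compact cosphere bundle, so it is complete. An elliptic Lie algebroid is weakly elliptic, with $b=0$.

\begin{thm}\label{weak}
If $B$ is weakly elliptic, then duality holds for $(B,E)$ for every module $E$ of finite rank.
\end{thm}

The orbits to be excluded are easy to locate.

\begin{lem}\label{velocity}
Let $b$ be a dissipative multiplier and $\xi\in\Sigma$. Then $a(b(\xi))$ is a real vector, and it is the projection to $M$ of the Hamiltonian vector field of $\re p$ at $\xi$.
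\end{lem}

\begin{proof}
Since $a^*\xi=0$, the fibre derivative of $p$ at $\xi$ is $a(b(\xi))$. Its imaginary part is zero because $\im p$ attains its minimum at $\xi$.
\end{proof}

\subsection{Proof of Theorem~\ref{weak}}

We fix metrics on $M$ and on all bundles. Pseudodifferential operators are classical.

\begin{lem}\label{scalar}
Let $P$ be a pseudodifferential operator of order $1$ on a vector bundle over $M$, with scalar principal symbol $q+i\rho$, where $q\ge0$ and $\rho$ is real. Assume that no orbit of the Hamiltonian vector field $Y$ of $\rho$ lies in $\{q=0\}$. Then $P$ is bijective on the space of distributional sections modulo smooth sections.
\end{lem}

\begin{proof}
\emph{An escape function.} Let $\psi=q/|\xi|$. By compactness of the cosphere bundle, there is a $T>0$ such that every orbit segment of duration $T$ meets $\{\psi>0\}$. The function $\phi=\int_0^T(T-t)\,\psi\circ e^{tY}dt$ is homogeneous of degree $0$, and
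\[ Y\phi=\int_0^T\psi\circ e^{tY}dt-T\psi . \]
After multiplying $\phi$ by a constant, we have $Y\phi\ge2$ on $\{q=0\}$. Choose a smooth real function $\chi$, homogeneous of degree $0$, which vanishes near $\{q=0\}$ and equals $1$ where $Y\phi\le1$. Then $q\ge\epsilon\chi^2|\xi|$ for some $\epsilon>0$.

\emph{An estimate.} Let $\hat\chi$ be an operator with principal symbol $\chi$. The sharp G\aa rding inequality~\cite[Theorem~18.1.14]{Ho} says that an operator of order $1$ whose principal symbol has nonnegative real part is bounded below in $L^2$. Together with interpolation, it gives, for every $N>0$ and all smooth $v$,
\[ \re(Pv,v)\ge\epsilon\|\hat\chi v\|_{1/2}^2-C_0\|v\|_0^2
\ge N\|\hat\chi v\|_0^2-C_0\|v\|_0^2-C_N\|v\|_{-1}^2 , \]
with $C_0$ independent of $N$.

Fix $s\in\RR$. For $\tau>0$, let $G$ be an invertible operator with principal symbol $|\xi|^se^{-\tau\phi}$. (Take $G_0^*G_0$ plus the projector onto its kernel, for a suitable $G_0$.) Since the principal symbols are scalar, $GPG^{-1}-P=[G,P]G^{-1}$ has order $0$, and its principal symbol is scalar with real part $\tau Y\phi-sY\log|\xi|$. Consider the inequality
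\[ N\chi^2-C_0+\tau Y\phi-sY\log|\xi|\ge2 . \]
Choose $\tau$ so that it holds where $Y\phi\ge1$, whatever $N\ge0$. Then choose $N$ so that it holds everywhere. The G\aa rding inequality in order $0$ yields
\[ \re(GPG^{-1}v,v)\ge\|v\|_0^2-C\|v\|_{-1}\|v\|_0 . \]
Taking $v=Gu$, we obtain, for all $\lambda\ge0$ and all smooth $u$,
\begin{equation}\label{estimate}
(1+\lambda)\|u\|_s\le C_s\big(\|(P+\lambda)u\|_s+\|u\|_{s-1}\big).
\end{equation}
The commutators of $P$ with scalar mollifiers are uniformly bounded on $W^s$. So, by Friedrichs' lemma, smooth sections are dense in $\mathcal W^s=\{u\in W^s:Pu\in W^s\}$ for the graph norm, and Eq.~\eqref{estimate} holds on $\mathcal W^s$. All this also applies to $P^*$, whose principal symbol is $q-i\rho$.

\emph{Regularity.} By Eq.~\eqref{estimate}, the map $P+\lambda:\mathcal W^s\to W^s$ has finite dimensional kernel and closed range for $\lambda\ge0$, and it is injective for large $\lambda$. The annihilator of its range is the kernel of $P^*+\lambda$ in $W^{-s}$, which is finite dimensional, and zero for large $\lambda$. The index is independent of $\lambda$, hence zero:
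\[ \dim(\ker P\cap W^s)=\dim(\ker P^*\cap W^{-s}). \]
The left side is nonincreasing in $s$ and the right side is nondecreasing. Both are therefore constant, and the distributional kernels of $P$ and $P^*$ consist of smooth sections.

For every $s$ we now have $W^s=P\mathcal W^s\oplus\ker P^*$, which proves surjectivity modulo smooth sections. If $Pu$ is smooth, it is orthogonal to $\ker P^*$. So for each $s$ it equals $Pu_s$ with $u_s\in W^s$. As $u-u_s\in\ker P$ is smooth, $u$ is smooth.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{weak}]
Let $c(\xi)\in B$ be the Hermitian dual of $a^*\xi$. Adding $ic(\xi)/|\xi|$ to $b$ adds $|a^*\xi|^2/|\xi|$ to $\im p$ and leaves $\re p$ unchanged. We may thus assume that $\{\im p=0\}=\Sigma$.

Let $h:C^\bullet(E)\to C^{\bullet-1}(E)$ be a pseudodifferential operator of order $0$ with principal symbol $-\iota_{b(\xi)}$. The principal symbol of $d$ is $i\,a^*\xi\wedge$. Hence
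\[ P=dh+hd \]
commutes with $d$ and has the scalar principal symbol $-ip=\im p-i\re p$. Lemma~\ref{scalar} applies to it.

Let $u$ be a distributional cocycle. Write $u=Pw+f$ with $f$ smooth. Then $P(dw)=-df$ is smooth, so $dw$ is smooth. Therefore $u-d(hw)=h(dw)+f$ is smooth, and $j_E$ is surjective. The same is true of $j_{E^\vee}$, and Theorem~\ref{iff} applies.
\end{proof}

\section{Koszul-Brylinski Poisson homology}

\subsection{Evens-Lu-Weinstein duality}

Since $\mathscr L^\vee\cong\mathscr L$, Theorems~\ref{iff} and~\ref{weak} give our main result.

\begin{thm}\label{main}
Let $(X,H)$ be a compact extended Poisson manifold.
\begin{enumerate}
\item Duality holds for $(X,H)$ if and only if every $D$-closed current is the sum of a smooth form and a $D$-exact current.
\item This is the case if $A^*_H$ is weakly elliptic. Duality then holds with coefficients in every module of finite rank. In particular, $\HH^\bullet(X,H)$ is finite dimensional.
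\end{enumerate}
\end{thm}

\begin{defn}
A \textbf{characteristic curve} is an immersed curve $\gamma$ in $X$ such that $\Theta\dot\gamma=\dot\gamma$. It is \textbf{complete} if its parametrization by arc length is defined on all of $\RR$. Closed curves count as complete.
\end{defn}

If $H$ is real analytic and $\omega=0$, then $V$ is involutive. The holomorphic Frobenius theorem provides local real analytic maps $Z$ to $\CC^n$ such that $dZ_1,\dots,dZ_n$ is a frame of the annihilator $V^\perp$. We call them \textbf{first integrals}. For any smooth map with this property, $\pd Z$ is invertible and
\begin{equation}\label{jac}
dZ=\pd Z\circ(1-\Theta).
\end{equation}

\begin{thm}\label{criteria}
Duality holds for $(X,H)$ in each of the following cases.
\begin{enumerate}
\item For some Hermitian metric, $\|\theta^\flat\|\le1$ at every point, and there is no complete characteristic curve $\gamma$ with $\dot\gamma^{1,0}$ everywhere orthogonal to the image of $\pi^\sharp$.
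\item The kernel of $1-\Theta$ has dimension at most $1$ at every point, $\det(1-\Theta)$ does not change sign, and there is no complete characteristic curve.
\item $H=\pi+\theta$ is real analytic and its first integrals are locally injective. For $n\ge2$, they are so whenever $\det(1-\Theta)$ has finitely many zeros.
\end{enumerate}
In cases \textup{(a)} and \textup{(b)}, $A^*_H$ is weakly elliptic.
\end{thm}

\begin{ex}
On a product of $n$ Riemann surfaces, let $H=\theta_1+\dots+\theta_n$, where $\theta_j$ lives on the $j$-th factor and $|\theta_j|\le1$, with equality on a nonempty finite set. There is no characteristic curve, so (a) applies. Yet $\Sigma$ has fibres of dimension $n$.
\end{ex}

\begin{ex}\label{pull}
Let $\pi_0$ be a holomorphic Poisson structure on $X$, and let $U$ be a chart with $z_1=x_1+iy_1$. Let $\phi$ be a smooth real function on $U$, equal to $y_1$ outside a compact set, such that $\pd\phi/\pd y_1>-1$ and
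\[ Z=(x_1+i\phi,z_2,\dots,z_n) \]
maps $U$ into $U$. Then $\pd Z$ is invertible, so the closed forms $dZ_j,d\bar z_j$ make up a coframe. The dual frame $Y_j,L_j$ consists of commuting vector fields, with $Y_j$ of type $(1,0)$. Define $\theta$ and $\pi$ by
\[ L_j=\pd_{\bar z_j}+\theta^\flat\pd_{\bar z_j},\qquad \pi=\sum\pi_0^{jk}(Z)\,Y_j\wedge Y_k . \]
The Maurer-Cartan equation for $H=\pi+\theta$ reads $[L_j,L_k]=0$, $[L_j,\pi]=0$, $[\pi,\pi]=0$. It holds because $L_j(f\circ Z)=0$ and $Y_j(f\circ Z)=(\pd_jf)\circ Z$ for holomorphic $f$. We extend $H$ by $\pi_0$ outside $U$.

By Eq.~\eqref{jac}, $\det(1-\Theta)$ has the sign of $\pd\phi/\pd y_1$. Where it vanishes, $\ker(1-\Theta)$ is spanned by $\pd_{y_1}$. So there is no complete characteristic curve, and (b) applies as soon as $\pd\phi/\pd y_1\ge0$. Taking $\pi_0=0$, we see that every compact complex manifold carries weakly elliptic structures which are not elliptic at any point of some nonempty open set.
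\end{ex}

\subsection{Proof of Theorem~\ref{criteria}}

\begin{proof}[Cases \textup{(a)} and \textup{(b)}]
Let $g$ be a Hermitian metric, the given one in case (a). Write covectors as $\xi=g(Jw,\cdot)$. For an endomorphism $S$ of $TX$, put $b(\xi)=2(Sw)^{0,1}/|w|$. By Eq.~\eqref{anchor},
\[ \im p=g\big(w,(1-\Theta)Sw\big)/|w| . \]
Suppose that this is nonnegative, and that some orbit lies in $\Sigma$. By Lemma~\ref{velocity} and Eq.~\eqref{anchor}, we have $(1-\Theta)Sw=0$ along it, and its projection $\gamma$ has velocity $\dot\gamma=2Sw/|w|$.

In case (a), take $S=1$. Then $\im p\ge0$ since $\|\Theta\|\le1$. The curve $\gamma$ is characteristic and complete. As $\xi$ annihilates the image of $\pi^\sharp$, the vector $\dot\gamma^{1,0}$ is orthogonal to that image. This contradicts the hypothesis.

In case (b), take for $S$ the adjugate of $1-\Theta$ or its negative, so that $(1-\Theta)S=|\det(1-\Theta)|$. Again $\im p\ge0$. If $\xi\in\Sigma$, then $w$ is orthogonal to the image of $1-\Theta$, by Eq.~\eqref{anchor}. So $1-\Theta$ has corank exactly $1$, its image is the kernel of $S$, and $Sw\ne0$. By compactness, $|\dot\gamma|$ is bounded below. Thus $\gamma$ is a complete characteristic curve, a contradiction.
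\end{proof}

\begin{rmk}
In case (a), the proof only requires that $\Sigma$ contain no orbit of the Hamiltonian $\re p=g(Jw,\Theta w)/|w|$.
\end{rmk}

\begin{proof}[Case \textup{(c)}]
We use the following theorem of Kashiwara (\cite{Ka}, in the form given in~\cite[\S5]{KS}). Let $f:Y\to W$ be a holomorphic map which is proper on the support of an $\RR$-constructible sheaf $G$. Then the $\mathcal D$-module direct image of $T\mathcal Hom(G,\mathcal O_Y)[\dim Y]$ is $T\mathcal Hom(Rf_*G,\mathcal O_W)[\dim W]$. Here $T\mathcal Hom$ is the functor of moderate cohomology.

Let $Z$ be an injective first integral on $U$. It is a homeomorphism onto an open set $W\subset\CC^n$. Let $f$ be its extension to a submersion from a complexification $Y$ of $U$ to $W$, and let $G=\CC_U$. The first object above is the sheaf of distributions on $U$, and the second is $\mathcal O_W[n]$. The direct image is computed by the relative de Rham complex shifted by $n$, and this complex is that of $(0,\bullet)$-currents with differential $D_\theta$. It is therefore exact in positive degrees, and its kernel in degree $0$ is a $\mathcal D_W$-module isomorphic to $\mathcal O_W$. The flat section $1$ generates the kernel, which thus consists of the holomorphic functions of $Z$.

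The forms $\pd Z_j$ make up a $D_\theta$-closed frame. So for each $i$, the $(i,\bullet)$-currents resolve a sheaf $\mathcal K^i$ of \emph{smooth} $(i,0)$-forms. Since $D-D_\theta$ has bidegree $(-1,0)$, the currents form a double complex, and the inclusion of $\mathcal K^\bullet$ into its total complex is a quasi-isomorphism. This inclusion factors through the smooth forms. The sheaves of forms and of currents are fine, so passing to hypercohomology shows that $j_{\mathscr L}$ is surjective. Theorem~\ref{main}(a) applies.

Finally, let $n\ge2$ and let $x$ be an isolated zero of $\det(1-\Theta)$. By Eq.~\eqref{jac}, it is an isolated critical point of $Z$. It is isolated in its fibre, which is a real analytic set, discrete away from $x$. Hence $Z$ maps a connected neighbourhood of $x$ properly to a ball, and it is a covering away from $x$. The punctured ball is simply connected, so $Z$ is injective near $x$.
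\end{proof}

\subsection{Riemann surfaces}

Let $n=1$. Then $H=\theta$ is an arbitrary smooth Beltrami differential, $\det(1-\Theta)=1-|\theta|^2$, and $A^*_H$ is elliptic if and only if $|\theta|$ is nowhere equal to $1$. The map $\alpha\mapsto\alpha+\iota_\theta\alpha$ identifies $(T^{1,0}X)^*$ with $V^\perp$. The complex $K^\bullet$ becomes the direct sum of
\begin{equation}\label{two}
d:\Gamma(V^\perp)\to\Omega^2(X)\qquad\text{and}\qquad d_V:C^\infty(X)\to\Gamma(V^*),
\end{equation}
placed in degrees $0,1$ and $1,2$ respectively.

\begin{thm}\label{curves}
On a compact Riemann surface, duality holds for $(X,\theta)$ if and only if one of the following conditions is satisfied.
\begin{enumerate}
\item $1-|\theta|$ does not change sign, and there is no complete characteristic curve.
\item A diffeomorphism $X\to\RR^2/2\pi\ZZ^2$ maps $V$ to the span of $\pd_x+\alpha\pd_y$, where the real number $\alpha$ is irrational and not a Liouville number.
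\end{enumerate}
Moreover, \textup{(a)} is equivalent to weak ellipticity, and also to duality with coefficients in every module of finite rank.
\end{thm}

On $U=\{\theta\ne0\}$, let $\ell$ be the eigenline field of $\Theta$ for the eigenvalue $|\theta|$. The characteristic curves are the curves tangent to $\ell$ inside $\{|\theta|=1\}$.

\begin{lem}\label{minimal}
If there is a complete characteristic curve, then either there is a closed one, or $|\theta|\equiv1$, $X$ is a torus and all leaves of $\ell$ are dense.
\end{lem}

\begin{proof}
The unit vectors of $\ell$ form a double cover of $U$, which carries a tautological vector field without zeros. The closure of the lift of our curve contains a compact minimal set. By Schwartz's theorem~\cite{Schwartz}, such a set is a periodic orbit or a whole component of the surface. In the second case it projects onto $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{curves}]
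Condition (a) implies weak ellipticity by Theorem~\ref{criteria}(b). If $V$ is spanned by $\pd_x+\alpha\pd_y$, both operators~\eqref{two} act on Fourier series by the multiplier $k+\alpha l$, up to a constant. For irrational $\alpha$, they are bijective on distributions of mean zero if $\alpha$ is not Liouville, and their smooth cokernels are infinite dimensional otherwise (cf.~\cite{GW}). In particular, (b) implies duality.

Conversely, assume duality. There are no boundaries in degree $0$, so every closed distributional section of $V^\perp$ is smooth. Integration over a closed characteristic curve would be such a section. Hence there is no closed characteristic curve.

Suppose that there is a complete one. We are in the second case of Lemma~\ref{minimal}. A foliation of the torus without closed leaves is transverse to a fibration over the circle~\cite{Kneser}. So there are a closed real $1$-form $\eta'$ and a section $v$ of $\ell$ with $\eta'(v)=1$. Let $\mu$ be an invariant probability measure of $v$. The current $\beta\mapsto\int\beta(v)\,d\mu$ is a closed section of $V^\perp$, so $\mu$ is smooth. Its zero set is closed and invariant, hence empty. Then $(\iota_v\mu,\eta')$ is a closed coframe, and the dual frame identifies $X$ with a flat torus on which $\ell$ is constant. The slope is irrational, and it is not Liouville by the first paragraph. This is (b).

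Suppose now that there is no complete characteristic curve. Call a scalar differential operator solvable at a compact set if it has a distributional solution near that set for all right hand sides in a subspace of finite codimension of $C^\infty$. By \cite[Theorem~26.4.7 and Corollary~26.4.8]{Ho}, the imaginary part of its principal symbol then cannot change sign from $-$ to $+$ along a null bicharacteristic of the real part over that set. This applies to $d_V$, whose cokernel is finite dimensional. Near a compact arc of a leaf, with $v$ a unit section of $\ell$, Eq.~\eqref{anchor} shows that in a suitable trivialization the symbol is
\[ \xi(v)+i\,\frac{1-|\theta|}{1+|\theta|}\,\xi(Jv). \]
The null bicharacteristics of $\xi(v)$ over the arc consist of conormal covectors. On each of them $\xi(Jv)$ has a constant sign, and both signs occur. So $1-|\theta|$ does not change sign along any leaf.

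Let $U_+$ be the union of $\{|\theta|<1\}$ and of the leaves meeting it, and let $U_-$ be the union of the leaves meeting $\{|\theta|>1\}$. These open sets are disjoint. They cover $X$, since no leaf lies in $\{|\theta|=1\}$. So one of them is empty, which is (a).

It remains to see that, in case (b), duality fails for some module. Twisting $\mathscr L$ by the flat connection $d+ic\,dx$ changes the multiplier to $k+\alpha l+c$. Since $\ZZ+\alpha\ZZ$ is dense, Baire's theorem gives a real $c$ for which this is nonzero and decays faster than any power along a sequence of frequencies. The cokernel is then infinite dimensional.
\end{proof}

Only the torus carries a line field. Together with Lemma~\ref{minimal}, this gives

\begin{cor}
If the genus of $X$ is not $1$, duality holds for $(X,\theta)$ if and only if $|\theta|\le1$ and there is no closed characteristic curve.
\end{cor}

\subsection{Failure of duality}

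\begin{thm}\label{counter}
\begin{enumerate}
\item For every $n\ge1$, there are a projective manifold of dimension $n$ and a real analytic extended Poisson structure $H=\theta$ on it, with $\|\theta^\flat\|\le1$, such that
\[ \dim\HH_n(X,H)=\dim\HH_{n+1}(X,H)=3n \]
and all other homology groups vanish.
\item On $\PP^1\times\PP^1$, there is an extended Poisson structure which is elliptic outside one point and for which $\HH_2(X,H)$ is infinite dimensional.
\end{enumerate}
\end{thm}

\begin{proof}
(a) On $X_1=\CC/2\pi(\ZZ+i\ZZ)$, with $z=x+iy$, put
\[ \theta^\flat\pd_{\bar z}=\frac{\cos y}{2-\cos y}\,\pd_z . \]
Then $|\theta|\le1$, and $V$ is spanned by $\pd_x+i\beta\pd_y$ with $\beta=1-\cos y$. On the Fourier mode $e^{ikx}f(y)$, the operators~\eqref{two} are, up to a constant,
\[ f\mapsto kf+(\beta f)'\qquad\text{and}\qquad f\mapsto kf+\beta f' . \]
They equal $k+\mathcal L_Y$, where $Y=\beta\pd_y$, acting on $1$-forms and on functions on the circle.

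The flow $\varphi_t$ of $Y$ is $\cot(y/2)\mapsto\cot(y/2)-t$. It is a unipotent group of projective transformations, so each derivative of $\varphi_t$ grows at most polynomially in $t$. For $\pm k\ge1$, the operator $k+\mathcal L_Y$ therefore has the inverse
\[ \pm\int_0^\infty e^{-|k|t}\varphi_{\mp t}^*\,dt , \]
which is bounded on each $C^s$ uniformly in $k$. Hence only $k=0$ contributes to the homology.

The function $\beta$ has a single zero, of order $2$. The map $f\mapsto(\beta f)'$ is injective, with range $\{g: g(0)=0,\ \int g=0\}$. The map $f\mapsto\beta f'$ has the constants as kernel, and its range $\{\beta g:\int g=0\}$ has codimension $3$. So $\HH_0,\HH_1,\HH_2$ have dimensions $0,3,3$.

Now take $X=X_1\times\PP^{n-1}$ with the same $\theta$. Hodge theory for $\bpd$ in the second variable retracts $K^\bullet$ onto the tensor product of the complex of $X_1$ with the harmonic forms of $\PP^{n-1}$. These span a space of dimension $n$, placed in degree $n-1$. The assertion follows.

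(b) We use Example~\ref{pull} with $U=\CC^2$ and $\pi_0=z_1\pd_{z_1}\wedge\pd_{z_2}$. Let $o=(i,0)$. Choose a smooth function $0\le\chi\le1$, compactly supported in $\{y_1>0\}$ and equal to $1$ near $o$, with $y_1\,\pd\chi/\pd y_1\le\frac12$. It suffices to let $\chi$ increase slowly as a function of $\log y_1$. Put
\[ \phi=(1-\chi)y_1+\epsilon\chi\cdot\big((y_1-1)^2+|z_2|^2\big). \]
For small $\epsilon>0$ we have $\pd\phi/\pd y_1>-1$, and we obtain $H=Z_1Y_1\wedge Y_2+\theta$. The only zero of $Z_1$ in the support of $\chi$ is $o$. At every other point of $X$, either $\theta=0$ or $\pi^\sharp$ is invertible, so $A^*_H$ is elliptic there.

For $m\ge0$, consider $w_m=Z_2^{m+1}Z_1^{-1}\pd Z_1$ on a punctured neighbourhood of $o$. As $D_\theta w_m=0$, we have
\[ Dw_m=-\iota_\pi\pd w_m=(m+1)Z_2^m . \]
Let $\kappa$ be a cutoff function with small support, equal to $1$ near $o$. Then $u_m=D(\kappa w_m)$ extends smoothly across $o$ and defines a cycle in $K^2$.

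For $w\in K^1$, the $(0,0)$-component of $Dw$ is $-\iota_\pi\pd w^{1,0}$, a smooth multiple of $Z_1$ near $o$. Since $Y_2Z_1=0$ and $Z_1(o)=0$, the functionals $\lambda_j(u)=(Y_2^ju^{0,0})(o)$ vanish on boundaries. But $\lambda_j(u_m)=(m+1)!\,\delta_{jm}$, so the classes of the $u_m$ are linearly independent.
\end{proof}

\begin{rmk}
Each of these structures violates exactly one hypothesis of Theorem~\ref{criteria}(b). The first has closed characteristic curves, and for the second $\det(1-\Theta)$ changes sign.
\end{rmk}

\begin{rmk}\label{nolocal}
The constant Beltrami differentials of modulus $1$ on $X_1$ are locally isomorphic to one another, by rotations. By Theorem~\ref{curves}, duality holds for some and fails for others. The same is true of their products with $\PP^{n-1}$, since the retraction used above also applies to currents. So in no dimension is duality determined by the local geometry of $(X,H)$.
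\end{rmk}

\end{document}
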